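\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}

\title{Finiteness of Relative Equilibria in the $N$-Vortex Problem \\
with Few Generic Vorticities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the finiteness of relative equilibria in the planar $N$-vortex problem, the vortex
version of Smale's sixth problem. For arbitrary $N$, finiteness is known when all $N$
vorticities are generic. Our main result is that only $\lceil \sqrt{N} \, \rceil$ of them need to be
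generic. The others may be any positive numbers, for instance all equal, or any real numbers
with no vanishing partial sum. For positive vorticities we also prove that no genericity is
needed once a single vortex exceeds an explicit threshold. When that vortex is strong enough, the
number of relative equilibria is $N! \, 2^N$ up to a power of $N$. Finally, positive vortices in a
straining flow have finitely many equilibria for all but finitely many values of the strain,
and exceptions do occur: four identical vortices have a continuum of isosceles trapezoids.
The unstrained problem with completely arbitrary positive vorticities remains open. The proofs
combine analysis with degree counts on algebraic curves, and use no machine computation.
\end{abstract}

\tableofcontents

\section{Introduction}

Point vortices in the plane form a classical Hamiltonian model of an ideal fluid whose
vorticity is concentrated in small regions~\cite{kirchhoff}. Its basic periodic solutions are
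the {\em relative equilibria}, in which the vortices turn about a fixed point as a rigid body.
Any attempt to count or classify them begins with the question of whether, for given
vorticities $\Gamma_1, \ldots, \Gamma_N$, there are finitely many up to similarity. The
corresponding question for the Newtonian $N$-body problem is the sixth on Smale's
list~\cite{smale}. Some hypothesis on the vorticities is necessary, because Roberts~\cite{roberts}
found a continuum of rhombi with a central vortex for the strengths $(2,2,2,2,-1)$.

For four vortices, finiteness was proved by Hampton and Moeckel~\cite{hm} apart from certain
exceptional vorticities, and by Yu~\cite{yu} in all cases. Hampton, Roberts and
Santoprete~\cite{hrs} classified the solutions for the strengths $(1,1,m,m)$. Yu and
Zhu~\cite{yuzhu} proved finiteness for five vortices of the same sign. For general $N$,
O'Neil~\cite{oneil87} treated equilibria, translating configurations and collinear relative
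equilibria, and Palmore~\cite{palmore} announced finiteness for almost all positive vorticities
without giving a proof. Recently Xue~\cite{xue} proved, for every $N$, that there are at most
$N^{2N}$ relative equilibria when the vector of vorticities avoids a finite union of quadrics.

Xue's exceptional set contains every vector with two equal entries, on account of the relation
$\Gamma_1 \Gamma_3 - \Gamma_2 \Gamma_3 = 0$. It therefore contains the families with repeated
vorticities that have been examined most closely, including the one in~\cite{hrs}. Our goal is to
prove finiteness, for every $N$, far inside this set. Table~\ref{table:results} compares the
results.

\begin{table}[h]
\centering
\small
\begin{tabular}{|c|l|c|c|}
\hline
$N$ & Vorticities & Number of solutions & Source \\
\hline
$4$ & nonzero & finite & \cite{hm,yu} \\
$5$ & positive & finite & \cite{yuzhu} \\
any & all $N$ generic & $\leq N^{2N}$ & \cite{xue} \\
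\hline
any & $\lceil \sqrt N \, \rceil$ generic, the rest positive & $\leq (N!)^2/2$
    & Theorem~\ref{thm:main} \\
any & positive, one above a threshold & $\leq (N!)^2/2$ & Theorem~\ref{thm:dominant} \\
any & positive, one sufficiently large & $N! \, 2^N N^{O(1)}$ & Theorem~\ref{thm:count} \\
\hline
\end{tabular}
\caption{Finiteness results for relative equilibria. In the last three rows the positive
vorticities are subject to no genericity condition.}
\label{table:results}
\end{table}

The main result is Theorem~\ref{thm:main}. Let $g(g+1) > N$, and prescribe $N - g$ of the
vorticities in any way such that no partial sum of them vanishes. Then there are finitely many
relative equilibria for all values of the other $g$ vorticities outside an explicit finite
union of hyperplanes and quadrics in $\R^g$. Thus, starting from any positive vorticities, one
obtains finiteness by an arbitrarily small change in any $\lceil \sqrt N \, \rceil$ of them. For
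example, a system of $10{,}000$ vortices may contain $9{,}900$ identical ones.

If a large change is allowed, one vortex is enough. Let $\Gamma_1, \ldots, \Gamma_n$ be any
positive numbers, where $n = N-1$. Theorem~\ref{thm:dominant} gives finiteness whenever
\[
\Gamma_N \; \geq \; 10^5 \, n^3 \,
\frac{(\Gamma_1 + \cdots + \Gamma_n)^2}{\min(\Gamma_1, \ldots, \Gamma_n)} \, .
\]
For all sufficiently large $\Gamma_N$, Theorem~\ref{thm:count} places the number of solutions
between $n! \, (2^n - 1)/n$ and $n! \, (n+3) \, 2^{n-2}$. The limit of a dominant vortex was studied by
Barry, Hall and Wayne~\cite{bhw} and by Barry and Hoyer-Leitzel~\cite{bhl}, for solutions in
which the weak vortices stay apart. Our count includes all solutions, and its factor $2^n$ comes
from those in which the weak vortices form clusters.

We do not prove finiteness for all positive vorticities, nor for $N$ identical vortices. The last
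section points to a difficulty in that problem. Weak vortices gathered near a stagnation point
of stronger ones are governed, to leading order, by the equations of vortices in a straining
flow. For these equations we prove finiteness for every $N$ and all positive vorticities,
provided the strain avoids a finite set. We then exhibit a continuum of solutions with four
identical vortices. So positivity alone does not force finiteness in this limit.

In Section~\ref{sec:re} we set up the complex form of the equations. Section~\ref{sec:alg}
contains the algebraic tools, chiefly a lemma that balances the clusters formed at a point at
infinity of a curve of solutions. Sections \ref{sec:generic}, \ref{sec:dominant}
and~\ref{sec:strain} treat few generic vorticities, a dominant vortex and the straining flow,
respectively.

\section{Relative Equilibria}
\label{sec:re}

Let $N \geq 3$. Vortices with strengths $\Gamma_i \in \R - \{0\}$ and distinct positions
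$q_i \in \C$ move according to
$\dot{\bar q}_i = -\ii \sum_{j \neq i} \Gamma_j/(q_i - q_j)$.

\begin{definition}
A configuration is a {\em relative equilibrium} if there are $\lambda \in \R - \{0\}$ and
$c \in \C$ such that
\[
\lambda (\bar q_i - \bar c) \; = \; \sum_{j \neq i} \frac{\Gamma_j}{q_i - q_j}
\quad \mbox{ for each } i .
\]
\end{definition}

As in~\cite{hrs}, we count labeled configurations up to translation, rotation and scaling, and we
do not identify mirror images. For a set $S$ of indices, let
\[
\Gamma_S = \sum_{i \in S} \Gamma_i, \qquad
L_S = \sum_{i < j, \; i,j \in S} \Gamma_i \Gamma_j ,
\]
and let $L = L_{\{1, \ldots, N\}}$. For any vector $z$ we abbreviate $z_i - z_j$ to $z_{ij}$.

\subsection{The complex equations}

Put $z_i = q_i - c$ and $w_i = \lambda \bar z_i$. A relative equilibrium then satisfies
\begin{equation}
w_i = \sum_{j \neq i} \frac{\Gamma_j}{z_{ij}}, \qquad
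z_i = \sum_{j \neq i} \frac{\Gamma_j}{w_{ij}}, \qquad 1 \leq i \leq N.
\label{eq:complex}
\end{equation}
Following Albouy and Kaloshin~\cite{ak} and Yu~\cite{yu}, we regard $z$ and $w$ as independent
complex vectors, each with distinct entries. The system is invariant under
$(z,w) \mapsto (sz, w/s)$ for $s \in \C - \{0\}$. Let $\V$ be the variety of its solutions with
$z_{12} = 1$. Each class of relative equilibria determines a point of $\V$, and different classes
determine different points.

Grouping the terms $(i,j)$ and $(j,i)$ gives an identity that we use throughout. For any set $S$
and any numbers $f_i$,
\begin{equation}
\sum_{i \in S} \Gamma_i f_i \sum_{j \neq i} \frac{\Gamma_j}{z_{ij}} \; = \;
\sum_{i < j, \; i,j \in S} \Gamma_i \Gamma_j \frac{f_i - f_j}{z_{ij}} \; + \;
\sum_{i \in S, \; j \notin S} \Gamma_i \Gamma_j \frac{f_i}{z_{ij}} \, .
\label{eq:pair}
\end{equation}
In particular, every solution of~(\ref{eq:complex}) satisfies
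\begin{equation}
\sum_i \Gamma_i z_i = \sum_i \Gamma_i w_i = 0, \qquad \sum_i \Gamma_i z_i w_i = L .
\label{eq:virial}
\end{equation}

\subsection{A bound on the isolated solutions}

The following passage to equations of low degree is in the spirit of O'Neil~\cite{oneil06}.

\begin{lemma}
The variety $\V$ has at most $(N!)^2/2$ isolated points.
\label{lemma:bezout}
\end{lemma}

\begin{proof}
Multiply the first equation in~(\ref{eq:complex}) by $\Gamma_i z_i^l$ and sum over $i$, for
$l = 0, \ldots, N-1$. By~(\ref{eq:pair}), the results are polynomial equations of degrees
$1, \ldots, N$. When the $z_i$ are distinct they are equivalent to the original equations, since the
Vandermonde matrix is invertible. Treat the second equation in the same way. By B\'ezout's
inequality \cite[Example 8.3.1]{fulton}, the degrees of the irreducible components of the
resulting zero set in $\C^{2N}$ add up to at most $(N!)^2$. Each isolated point of $\V$
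contributes the component $\{(sz, w/s)\}$, which is a conic.
\end{proof}

\section{Algebraic Techniques}
\label{sec:alg}

\subsection{Curves and places}

We recall some standard facts. Through each non-isolated point of a complex algebraic variety
there passes an irreducible curve contained in the variety, and such a curve is connected. The
coordinates on the curve extend to meromorphic functions on a compact connected Riemann surface
$X$, whose points we call {\em places}. At a given place, $t$ denotes a local coordinate vanishing
there, and $\nu(f)$ is the order of $f$ in $t$. A nonconstant meromorphic function $f$ takes each
value in $\C \cup \{\infty\}$ exactly $\deg f$ times, counted with multiplicity. We set
$\deg f = 0$ for constants. In particular, a meromorphic function that is bounded, or that omits a
value, is constant.

\subsection{A balance lemma for clusters}

Suppose that $\V$ contains a curve. Fix a place and a real number $\tau$ that is not an integer.
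Define two partitions $P$ and $Q$ of $\{1, \ldots, N\}$ by
\begin{equation}
i \sim_P j \iff \nu(z_{ij}) > -\tau, \qquad \quad
i \sim_Q j \iff \nu(w_{ij}) > \tau .
\label{eq:partitions}
\end{equation}
Their blocks are the clusters of $z$ and of $w$ at two reciprocal scales.

\begin{lemma}
{\bf (Balance Lemma)} Assume that $\Gamma_S \neq 0$ for every nonempty set~$S$. Then the
following hold at every place and for every non-integer $\tau$.
\begin{enumerate}
\item $\displaystyle \sum_{C \in P} L_C + \sum_{D \in Q} L_D = L$.
\item A block $D$ of $Q$ with $L_D \neq 0$ is not contained in any block of $P$.
\end{enumerate}
\label{lemma:balance}
\end{lemma}

\begin{proof}
Let $t \to 0$ through positive values, and put $Z = t^{\tau} z$ and $W = t^{-\tau} w$. The pair
$(Z,W)$ solves~(\ref{eq:complex}). We have $Z_{ij} \to 0$ if $i \sim_P j$, and $Z_{ij} \to \infty$
otherwise. The same holds for $W$ and $Q$.

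Give $\C^N$ the bilinear form $\langle u, v \rangle = \sum \Gamma_i u_i v_i$. Let $E_P$ be the
projection that replaces each entry of a vector by its weighted mean over the block,
\[
(E_P u)_i = \frac{1}{\Gamma_C} \sum_{j \in C} \Gamma_j u_j \quad \mbox{ for } i \in C \in P,
\]
and define $E_Q$ in the same way. Both projections are self-adjoint for the form. Write
\[
\hat Z = E_P Z, \quad Z' = Z - \hat Z, \qquad \hat W = E_Q W, \quad W' = W - \hat W,
\]
so that $Z' \to 0$ and $W' \to 0$. Apply~(\ref{eq:pair}) to $Z$ on a block $C$ of $P$, first with
$f_i = 1$ and then with $f_i = Z'_i$. In both cases the last sum in~(\ref{eq:pair}) tends to zero.
Doing the same for $W$ on a block $D$ of $Q$, we find
\begin{equation}
E_P W \to 0, \quad E_Q Z \to 0, \quad
\sum_{i \in C} \Gamma_i Z'_i W_i \to L_C, \quad
\sum_{i \in D} \Gamma_i Z_i W'_i \to L_D .
\label{eq:limits}
\end{equation}

(1) Expanding $\langle Z - Z', W - W' \rangle$ and using (\ref{eq:virial}) and~(\ref{eq:limits}) gives
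\[
\langle \hat Z, \hat W \rangle \; \longrightarrow \;
L - \sum_{C \in P} L_C - \sum_{D \in Q} L_D .
\]
We claim that this limit is zero, although $\hat Z$ and $\hat W$ may be unbounded. Note first that
$E_Q \hat Z = E_Q Z - E_Q Z' \to 0$, and similarly $E_P \hat W \to 0$. Split the range of $E_P$ as
$U_0 \oplus U_1$, where $U_0$ is its intersection with the kernel of $E_Q$, and write
$\hat Z = u_0 + u_1$ accordingly. Since $E_Q$ is injective on the fixed space $U_1$ and
$E_Q u_1 = E_Q \hat Z \to 0$, we have $u_1 \to 0$. Therefore
\[
\langle \hat Z, \hat W \rangle
= \langle u_0, E_Q \hat W \rangle + \langle E_P u_1, \hat W \rangle
= \langle E_Q u_0, \hat W \rangle + \langle u_1, E_P \hat W \rangle
\; \longrightarrow \; 0 .
\]

(2) Let $k \in D$. Since $\sum_{i \in D} \Gamma_i W'_i = 0$, the last limit in~(\ref{eq:limits}) can be
written as $\sum_{i \in D} \Gamma_i Z_{ik} W'_i \to L_D$. If $D$ lies in a block of $P$, each term
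tends to zero, and so $L_D = 0$.
\end{proof}

\begin{remark}
Integrating statement 1 over $\tau$ gives
$\sum_{i<j} \Gamma_i \Gamma_j \, \nu(z_{ij} w_{ij}) = 0$. This is the residue relation on which
Xue's theorem~\cite{xue} rests. The lemma shows that the relation holds at each scale separately,
and we need this stronger form.
\end{remark}

\section{Few Generic Vorticities}
\label{sec:generic}

Call the vortices $1, \ldots, g$ {\em free} and the remaining $n = N - g$ vortices {\em prescribed}.
Fix the strengths of the prescribed vortices, and assume that no nonempty subset of them has sum
zero. This is automatic if they have the same sign.

\begin{definition}
A point $(\Gamma_1, \ldots, \Gamma_g) \in \R^g$ is {\em generic} if
\begin{enumerate}
\item $\Gamma_S \neq 0$ for every nonempty $S \subset \{1, \ldots, N\}$, and
\item each expression $\sum_{i<j} \chi_{ij} \Gamma_i \Gamma_j$ with $\chi_{ij} \in \{-1,0,1\}$ that
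vanishes at the point vanishes identically as a polynomial in $\Gamma_1, \ldots, \Gamma_g$.
\end{enumerate}
\label{def:generic}
\end{definition}

The points that are not generic form a finite union of zero sets of nonzero polynomials of
degree at most two. Hence the generic points form an open, dense set of full measure in $\R^g$.

\begin{theorem}
Suppose that $g(g+1) > N$ and that no nonempty subset of $\Gamma_{g+1}, \ldots, \Gamma_N$ has sum zero.
For every generic $(\Gamma_1, \ldots, \Gamma_g)$, the variety $\V$ is finite. In particular, there are at
most $(N!)^2/2$ relative equilibria.
\label{thm:main}
\end{theorem}

\begin{proof}
The hypothesis says that $g^2 > n$, and it forces $g \geq 2$. Suppose that $\V$ contains a curve,
with Riemann surface $X$. We show that all the coordinates are constant on $X$, which is absurd.
The bound then follows from Lemma~\ref{lemma:bezout}.

Given a place and a non-integer $\tau$, let
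\[
\chi_{ij} = [\, i \sim_P j \,] + [\, i \sim_Q j \,] - 1 \; \in \; \{-1, 0, 1\},
\]
where a bracket is $1$ if the statement inside it is true and $0$ if not. Statement~1 of the
Balance Lemma reads $\sum_{i<j} \chi_{ij} \Gamma_i \Gamma_j = 0$. By genericity, this expression
vanishes identically in the free strengths. Its quadratic and linear coefficients give
\begin{equation}
\chi_{kl} = 0 \quad (k < l \leq g), \qquad \quad
\sum_{j > g} \chi_{kj} \Gamma_j = 0 \quad (k \leq g).
\label{eq:coeffs}
\end{equation}

\medskip
\noindent $\bullet$ {\it The free vortices form a rigid body.}
\medskip

Let $k < l \leq g$. By~(\ref{eq:partitions}), $\chi_{kl}$ vanishes for all $\tau$ only if
$\nu(z_{kl}) + \nu(w_{kl}) = 0$. This holds at every place, so $s_{kl} = z_{kl} w_{kl}$ is a nonzero
constant. As $z_{12} = 1$, it follows that $w_{12} = s_{12}$ is constant. For $3 \leq k \leq g$ we have, as
in~\cite{xue},
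\[
s_{2k} = (z_{1k} - 1) \left( \frac{s_{1k}}{z_{1k}} - s_{12} \right) .
\]
This is a quadratic equation for $z_{1k}$ with constant coefficients and nonzero leading term.
Hence $z_{1k}$ is constant, and so is $w_{1k}$. Thus the functions
\[
x_j = z_j - z_1, \qquad y_j = w_j - w_1
\]
are constant for $j \leq g$.

\medskip
\noindent $\bullet$ {\it If one vortex escapes, then at least $g$ vortices escape.}
\medskip

Take any place and any non-integer $\tau > 0$. For $k \leq g$, define
\[
B = \{ j > g : \nu(x_j) < -\tau \}, \qquad
D_k = \{ j > g : \nu(y_j - y_k) > \tau \} .
\]
So $B$ consists of the prescribed vortices that escape to infinity in the coordinate $x$, and $D_k$
consists of those that approach vortex $k$ in the coordinate $y$, at rates exceeding $\tau$.

Differences between free vortices have order zero. Consequently all the free vortices lie in one block
of $P$, namely the complement of $B$. They lie in different blocks of $Q$, namely the sets
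$D_k \cup \{k\}$. In particular the $D_k$ are disjoint. For $j > g$ we have
$\chi_{kj} = [\, j \in D_k \,] - [\, j \in B \,]$, so the second equation in~(\ref{eq:coeffs}) becomes
\[
\Gamma_{D_k} = \Gamma_B \quad \mbox{ for every } k \leq g .
\]

No nonempty set has total strength zero. Hence, if $B$ is empty, so are all the $D_k$. If $B$ is
not empty, then no $D_k$ is empty. In that case
\[
L_{D_k \cup \{k\}} = \Gamma_k \Gamma_{D_k} + L_{D_k}
\]
is a nonzero polynomial in $\Gamma_k$, and its value is nonzero by genericity. By statement~2 of
the Balance Lemma, $D_k$ must meet $B$. This is true for each of the $g$ disjoint sets $D_k$, so
$|B| \geq g$. Since $\sum_k |D_k| \leq n$, in both cases we obtain
\begin{equation}
g \sum_{k=1}^g |D_k| \; \leq \; n \, |B| .
\label{eq:pointwise}
\end{equation}

\medskip
\noindent $\bullet$ {\it Counting zeros and poles.}
\medskip

Integrate~(\ref{eq:pointwise}) over $\tau > 0$ and sum over all places of $X$. The term $|B|$
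produces the total number of poles of the functions $x_j$, which is $d_x = \sum_{j>g} \deg x_j$. The
term $|D_k|$ produces the total number of zeros of the functions $y_j - y_k$, $j > g$. None of these
functions vanishes identically, and $y_k$ is a constant. So this number is
$d_y = \sum_{j>g} \deg y_j$, for each $k$. We conclude that
\[
g^2 d_y \leq n \, d_x .
\]
Exchanging the roles of $z$ and $w$ gives $g^2 d_x \leq n \, d_y$. Since $g^2 > n$, it follows that
$d_x = d_y = 0$. All the differences $z_{ij}$ and $w_{ij}$ are therefore constant, and
by~(\ref{eq:complex}) so are $z$ and $w$.
\end{proof}

\begin{corollary}
Let $\Gamma_1, \ldots, \Gamma_N$ be any positive numbers, and choose any $\lceil \sqrt N \, \rceil$ of
them. For an open, dense set of full measure of new values of the chosen strengths, with the others
left unchanged, there are finitely many relative equilibria.
\end{corollary}

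\begin{remark}
\begin{enumerate}
\item The theorem applies, for instance, when the prescribed strengths are positive integers and
$\Gamma_1, \ldots, \Gamma_g$ are algebraically independent real numbers. The case $g = N$ gives
generic finiteness again.

\item The condition on partial sums does not suffice by itself, since the strengths $(2,2,2,2,-1)$
satisfy it. We do not know how small $g$ can be taken.
\end{enumerate}
\end{remark}

\section{A Dominant Vortex}
\label{sec:dominant}

In this section all strengths are positive. Let $n = N-1$, and put
\[
M = \Gamma_N, \qquad \sigma = \Gamma_1 + \cdots + \Gamma_n, \qquad
\gamma = \min(\Gamma_1, \ldots, \Gamma_n) .
\]
Indices now run from $1$ to $n$. We measure positions from the dominant vortex, setting
$x_i = z_i - z_N$ and $y_i = w_i - w_N$. Define
\[
d_i = \frac{x_i y_i}{M} - 1, \quad
T_i(x) = \sum_{j \neq i} \frac{\Gamma_j x_i}{x_{ij}}, \quad
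\alpha = \sum_j \frac{\Gamma_j}{x_j}, \quad
\beta = \sum_j \frac{\Gamma_j}{y_j} .
\]
Then $w_N = -\alpha$ and $z_N = -\beta$, and system~(\ref{eq:complex}) gives
\begin{equation}
M d_i \; = \; \alpha x_i + T_i(x) \; = \; \beta y_i + T_i(y) .
\label{eq:helio}
\end{equation}
Every term in~(\ref{eq:helio}) is invariant under $(x,y) \mapsto (sx, y/s)$.

\subsection{Finiteness}

The idea is to trap any curve of solutions through a relative equilibrium in a region where the
$d_i$ are bounded. We first locate the real solutions.

\begin{lemma}
If $M \geq 10 \sigma^2/\gamma$, every relative equilibrium has $d_i^2 \leq 9\sigma^2/(\gamma M)$ for all
$i$.
\label{lemma:real}
\end{lemma}

\begin{proof}
By~(\ref{eq:virial}) we have $\lambda > 0$, so we may scale to $\lambda = 1$ and $y = \bar x$.
Equation~(\ref{eq:virial}) also gives $\alpha = \sum \Gamma_j \bar x_j/(M + \sigma)$. Let
$S = \sum \Gamma_i |x_i|^2$. By the Cauchy--Schwarz inequality,
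$|\alpha| \sum \Gamma_i |x_i| \leq \sigma S/(M + \sigma)$. Summing~(\ref{eq:helio}) with weights $\Gamma_i$
then yields
\[
S \leq M \sigma + \frac{\sigma S}{M + \sigma} + \frac{\sigma^2}{2},
\quad \mbox{ so } \quad S \leq \frac{\sigma (M + \sigma)^2}{M} .
\]
Hence $|\alpha| \sum \Gamma_i |x_i| \leq \sigma^2 (M + \sigma)/M \leq 2 \sigma^2$.

The map $v(x) = x \, (|x|^2 - M)/(|x|^2 + M)$ satisfies $|v(x)| \leq |x|$, and its radial derivative lies
in $[-1, 5/4]$. So it has Lipschitz constant at most~$2$. Multiply the first equation
in~(\ref{eq:helio}) by $\Gamma_i v(x_i)/x_i$ and sum. Using~(\ref{eq:pair}), we obtain
\[
M \sum_i \Gamma_i \frac{d_i^2}{2 + d_i} \; \leq \; 2\sigma^2 + \sigma^2 .
\]
Each $d_i$ exceeds $-1$, so $d_i^2/(2 + d_i) \leq 3\sigma^2/(\gamma M) < 1/3$. This forces $d_i < 1$, and
the stated bound follows.
\end{proof}

The next lemma concerns all complex solutions. It is proved in Section~\ref{sec:gapproof}.

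\begin{lemma}
Let $\delta = 1/(40n)$. If a solution of~(\ref{eq:helio}) has $\max |d_i| \leq \delta$, then
$\max |d_i|^2 \leq 36 \, n \sigma^2/(\gamma M)$.
\label{lemma:gap}
\end{lemma}

Now let $x_1, \ldots, x_n$ be distinct nonzero meromorphic functions on a compact connected Riemann
surface. At a given place, the relation $x_i/x_j \to 1$ divides the indices into {\em classes}.

\begin{lemma}
\begin{enumerate}
\item At any place, $\sum_{i \in G} \Gamma_i T_i(x)$ is bounded for each class $G$.
\item If all the $T_i(x)$ are bounded at every place, then all the ratios $x_i/x_j$ are constant.
\end{enumerate}
\label{lemma:rigid}
\end{lemma}

\begin{proof}
If $i$ and $j$ lie in different classes, $x_i/x_{ij}$ is bounded. Statement~1 therefore follows
from~(\ref{eq:pair}) with $f_i = x_i$. For $k \in G$, the choice $f_i = x_i - x_k$ gives
\[
\sum_{i \in G} \Gamma_i \left( 1 - \frac{x_k}{x_i} \right) T_i(x) \; \longrightarrow \; L_G .
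\]
If the $T_i(x)$ are bounded, then $L_G = 0$, so $G$ has a single element. Thus $x_i/x_j$ omits the
value $1$ when $i \neq j$, and must be constant.
\end{proof}

\begin{theorem}
Let $\Gamma_1, \ldots, \Gamma_n$ be any positive numbers. If
$\Gamma_N \geq 10^5 \, n^3 \sigma^2/\gamma$, then there are at most $(N!)^2/2$ relative equilibria.
\label{thm:dominant}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:bezout}, it is enough to show that each relative equilibrium is an isolated point
of $\V$. Suppose instead that one lies on an irreducible curve in $\V$. Our hypothesis gives
$36 \, n \sigma^2/(\gamma M) < \delta^2$. So the continuous function $\max |d_i|$ is less than $\delta$ at the
relative equilibrium, by Lemma~\ref{lemma:real}, and it never equals $\delta$, by
Lemma~\ref{lemma:gap}. The curve is connected. Hence the $d_i$ are bounded on it, and therefore constant.

At any place, sum the first equation in~(\ref{eq:helio}) with weights $\Gamma_i$ over a class $G$. By
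statement~1 of Lemma~\ref{lemma:rigid}, $\alpha \sum_{i \in G} \Gamma_i x_i$ is bounded. For $k \in G$ we have
$\sum_{i \in G} \Gamma_i x_i/x_k \to \Gamma_G > 0$, so $\alpha x_k$ is bounded. By~(\ref{eq:helio}), all the $T_i(x)$ are
then bounded, and statement~2 of the lemma shows that the ratios $x_i/x_j$ are constant. Since $x_{12} = 1$, the
vector $x$ is constant, and so is $y_i = M(1 + d_i)/x_i$. By~(\ref{eq:complex}), $z$ and $w$ are
constant, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:gap}}
\label{sec:gapproof}

Put $\tilde x_i = M/y_i = x_i/(1 + d_i)$. Since $y_i/y_{ij} = 1 - \tilde x_i/\tilde x_{ij}$,
equations~(\ref{eq:helio}) become
\begin{equation}
M d_i = \alpha x_i + T_i(x), \qquad
M d_i = \beta y_i + (\sigma - \Gamma_i) - T_i(\tilde x) .
\label{eq:two}
\end{equation}

\subsubsection*{A separated group}

Given an index $k$, rescale so that $x_k = 1$. Among the $n$ annuli
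$l/(4n) < |x - 1| \leq (l+1)/(4n)$, $0 \leq l < n$, there is one containing none of the $x_i$. Let $G$
be the set of indices of the points that it surrounds. Then $k \in G$. For $i \in G$ and $j \notin G$ we have
$|x_i - 1| \leq 1/4$ and $|x_{ij}/x_i| \geq 1/(5n)$. Moreover,
\[
\left| \frac{\tilde x_{ij}}{\tilde x_i} \right| =
\left| \frac{1 + d_i}{1 + d_j} \cdot \frac{x_{ij}}{x_i} + \frac{d_j - d_i}{1 + d_j} \right|
\geq \frac{39}{41} \cdot \frac{1}{5n} - \frac{2}{39n} \geq \frac{1}{8n} .
\]
Thus both $\xi = x$ and $\xi = \tilde x$ satisfy $|\xi_i - 1| \leq 1/3$ and $|\xi_i/\xi_{ij}| \leq 8n$ for
$i \in G$, $j \notin G$. On the disk $|\xi - 1| \leq 1/3$, the function $\xi(\bar \xi - 1)$ has Lipschitz
constant at most $5/3$. Applying~(\ref{eq:pair}) with $f_i = \xi_i$ and with
$f_i = \xi_i (\bar \xi_i - 1)$, we get
\begin{equation}
\Big| \sum_{i \in G} \Gamma_i T_i(\xi) \Big| \leq 8 n \sigma \Gamma_G, \qquad
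\Big| \sum_{i \in G} \Gamma_i (\bar \xi_i - 1) T_i(\xi) \Big| \leq 3 n \sigma \Gamma_G .
\label{eq:group}
\end{equation}

\subsubsection*{The terms $\alpha x_i$ and $\beta y_i$}

Choose $k$ with $|x_k|$ maximal. For $i \in G$,
\[
|\beta y_i| \leq \sum_j \Gamma_j \left| \frac{\tilde x_j}{\tilde x_i} \right|
\leq \frac{40}{39} \cdot \frac{3}{2} \, \sigma \leq 2 \sigma .
\]
Subtract the two equations in~(\ref{eq:two}) and sum over $G$ with weights $\Gamma_i$. Since
$\mathrm{Re} \, x_i \geq 3/4$ on $G$, the first estimate in~(\ref{eq:group}) gives
$\frac34 |\alpha| \leq 3\sigma + 16 n \sigma$. By the choice of $k$, it follows that
$|\alpha x_i| \leq 26 n \sigma$ for every index $i$. The symmetry between $x$ and $y$ gives
$|\beta y_i| \leq 26 n \sigma$ as well. These bounds do not depend on the scaling.

\subsubsection*{The terms $d_i$}

Now choose $k$ with $|d_k|$ maximal, and form the corresponding group $G$. Multiply the first equation
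in~(\ref{eq:two}) by $\Gamma_i \overline{(x_i - 1)}$ and the second by
$\Gamma_i \overline{(\tilde x_i - 1)}$. Subtract, and sum over $G$. Because
$x_i - \tilde x_i = d_i \tilde x_i$, the left side becomes
\[
M \sum_{i \in G} \Gamma_i |d_i|^2 \, \overline{\tilde x_i} ,
\]
whose real part is at least $\frac23 M \gamma |d_k|^2$. By the preceding step and~(\ref{eq:group}), the
right side has modulus at most
\[
\Gamma_G \left( \tfrac13 (52 n \sigma + \sigma) + 6 n \sigma \right) \leq 24 \, n \sigma^2 .
\]
Hence $|d_k|^2 \leq 36 \, n \sigma^2/(\gamma M)$. \hfill $\Box$

\subsection{The number of solutions}

As $M \to \infty$ the weak vortices approach a circle. For $k$ positive strengths, the limiting angles
are governed by the function
\[
V(\theta) = \sum_{i < j \leq k} \Gamma_i \Gamma_j
\big( \log(2 - 2\cos \theta_{ij}) + 2 \cos \theta_{ij} \big),
\]
which appears in~\cite{bhw,bhl}. We take the angles modulo $2\pi$ and fix $\theta_1 = 0$.

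\begin{lemma}
For any $k$ positive strengths, $V$ has finitely many complex critical points, and their
multiplicities add up to at most $(k+1)!$. At least $(k-1)!$ of them are real strict local maxima.
\label{lemma:ring}
\end{lemma}

\begin{proof}
The case $k = 1$ is trivial. Put $x_i = e^{\ii \theta_i}$, and in this proof let
$\alpha = \sum \Gamma_j/x_j$, $\beta = \sum \Gamma_j x_j$ and $c_i = \sum_{j \neq i} \Gamma_j$. The critical
points are the solutions of
\begin{equation}
2 T_i(x) - c_i + \alpha x_i - \beta/x_i = 0, \qquad 1 \leq i \leq k .
\label{eq:ring}
\end{equation}
Suppose that there is a curve of solutions, and fix a place. Let $G$ be a class in which $|x_i|$ has the
largest order of magnitude. Then $\beta/x_i$ is bounded for $i \in G$. Summing~(\ref{eq:ring}) over $G$ with
weights $\Gamma_i$ and using Lemma~\ref{lemma:rigid}, we see that $\alpha x_i$ is bounded for $i \in G$, and hence
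for all $i$. A class of the smallest order of magnitude shows in the same way that all the $\beta/x_i$
are bounded. So the $T_i(x)$ are bounded, and the ratios $x_i/x_j$ are constant by
Lemma~\ref{lemma:rigid}. As $x_1 = 1$, this is a contradiction. The critical set is therefore finite.

Near each critical point, the gradient of $V$ is a finite holomorphic map whose degree is the
multiplicity. Add to $V$ a small generic linear function of the differences $\theta_{ij}$. Each
critical point then splits into as many distinct points as its multiplicity, and none of these lies on
the hypersurface $\alpha = 0$. They solve~(\ref{eq:ring}) with slightly different constants $c_i$. Drop the
condition $x_1 = 1$ and rescale each solution so that $\alpha = 1$. Multiply~(\ref{eq:ring}) by
$\Gamma_i x_i^{l+1}$ and sum, for $l = 0, \ldots, k-1$. By~(\ref{eq:pair}), we obtain polynomial
equations on $\C^k$ whose terms of top degree are $\sum_i \Gamma_i x_i^{l+2}$. These $k$ forms vanish
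simultaneously only at the origin, as one sees by collecting equal $x_i$ and using positivity and the Vandermonde
determinant. By B\'ezout's theorem there are at most $2 \cdot 3 \cdots (k+1)$ solutions.

Finally, $V \to -\infty$ at real collisions. So $V$ has a maximum for each of the $(k-1)!$ cyclic
orderings, and each maximum is strict because the critical points are isolated.
\end{proof}

To count all relative equilibria we must allow the weak vortices to cluster. We rescale each cluster,
as Xia~\cite{xia} did for small masses in the Newtonian problem.

\begin{theorem}
Let $\Gamma_1, \ldots, \Gamma_n$ be any positive numbers. For all sufficiently large $\Gamma_N$, the number
$\mathcal{N}$ of relative equilibria satisfies
\[
n! \; \frac{2^n - 1}{n} \; \leq \; \mathcal{N} \; \leq \; n! \, (n+3) \, 2^{n-2} .
\]
\label{thm:count}
\end{theorem}

\begin{proof}
Scale to $\lambda = 1$, let $\epsilon = M^{-1/2}$, and write $x_i = \sqrt M \, e^{\zeta_i}$ with
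$\zeta_i = u_i + \ii \theta_i$.

\medskip
\noindent $\bullet$ {\it Limits of solutions.}
\medskip

Consider any sequence of relative equilibria with $M \to \infty$. By Lemma~\ref{lemma:real},
$u_i = O(\epsilon)$, and so $\alpha x_i = O(1)$. Pass to a subsequence along which the $\theta_i$ converge.
Call a maximal set $C$ of indices with the same limit modulo $2\pi$ a {\em cluster}, and choose the
angles so that $\theta_{ij} \to 0$ within each cluster. For $i \in C$, equation~(\ref{eq:helio}) gives
\begin{equation}
\sum_{j \in C - \{i\}} \frac{\Gamma_j}{\zeta_{ij}} \; = \; 2 M u_i + O(1) .
\label{eq:cluster}
\end{equation}
Let $\ell$ be the largest of the $|\theta_{ij}|$ in $C$, and fix $k \in C$. Multiply the imaginary part
of~(\ref{eq:cluster}) by $\Gamma_i \theta_{ik}$ and sum over $C$. This gives
$\sum_{i<j} \Gamma_i \Gamma_j \theta_{ij}^2/|\zeta_{ij}|^2 = O(\ell)$. The pair that realizes $\ell$ shows that
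$\ell = O(\ell^2 + \epsilon^2)$. Since $\ell \to 0$, we get $\ell = O(\epsilon^2)$.

Introduce real coordinates by
\[
\zeta_i = \ii \theta_C + \epsilon (a_i + \ii b_i) \quad (i \in C), \qquad
\sum_{i \in C} \Gamma_i b_i = 0,
\]
and fix the rotation by setting $\theta_C = 0$ for the cluster of vortex~1. Then $b_i \to 0$, and after
passing to a further subsequence the $a_i$ converge. By~(\ref{eq:cluster}), the numbers
$\xi_i = a_i + \ii b_i$ satisfy $\sum_{j \in C - \{i\}} \Gamma_j/\xi_{ij} = 2a_i + O(\epsilon)$. Let $S \subset C$ be a
maximal set on which the $\xi_i$ have a common limit. Identity~(\ref{eq:pair}) with $f_i = \xi_i - \xi_k$, $k \in S$,
gives $L_S = 0$. So the limits in $C$ are distinct, and they satisfy
\begin{equation}
\sum_{j \in C - \{i\}} \frac{\Gamma_j}{a_{ij}} = 2 a_i .
\label{eq:hermite}
\end{equation}
These are the critical point equations of
$\sum_{i<j} \Gamma_i \Gamma_j \log a_{ij}^2 - 2 \sum \Gamma_i a_i^2$. For each ordering of the $a_i$, this
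function is strictly concave and tends to $-\infty$ at the boundary and at infinity. As in Moulton's
theorem~\cite{moulton}, it follows that~(\ref{eq:hermite}) has exactly one solution for each ordering of $C$.

\medskip
\noindent $\bullet$ {\it Solutions near a limit.}
\medskip

The relative equilibria with $\lambda = 1$ are the critical points of
\[
\Phi = \sum_{i<j} \Gamma_i \Gamma_j \log |x_{ij}|^2
+ \sum_i \Gamma_i \left( M \log |x_i|^2 - |x_i|^2 \right)
+ \frac{\left| \sum \Gamma_i x_i \right|^2}{M + \sigma} \, .
\]
Fix a partition into $k$ clusters and an ordering of each cluster. After we subtract a function of
$\epsilon$ alone, $\Phi$ is analytic in $(\theta_C, a, b, \epsilon)$ near any point with $\epsilon = 0$, $b = 0$,
distinct $\theta_C$, and $a$ given by~(\ref{eq:hermite}). At $\epsilon = 0$ it equals
\[
V(\theta) + \sum_C \Big( \sum_{i<j, \; i,j \in C} \Gamma_i \Gamma_j \log (a_{ij}^2 + b_{ij}^2)
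- 2 \sum_{i \in C} \Gamma_i a_i^2 \Big),
\]
where $V$ is formed with the $k$ strengths $\Gamma_C$. Hence the limiting angles found above form a critical
point of $V$.

At $b = 0$, the Hessian of the second term is block diagonal. It is negative definite in $a$ and
positive definite in the constrained variables $b$. The implicit function theorem therefore eliminates
$a$ and $b$, and leaves an analytic function $V_\epsilon(\theta)$ with $V_0 = V + \mathrm{const}$. For small
$\epsilon$, the number of critical points of $V_\epsilon$ near a given critical point of $V$ is at most the
multiplicity of that point. It is at least one near a strict local maximum.

\medskip
\noindent $\bullet$ {\it The count.}
\medskip

By Lemma~\ref{lemma:ring} there are finitely many possible limits. By the first step, every relative
equilibrium with $M$ large is close to one of them, and different limits account for different solutions.
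The number of partitions of $n$ indices into $k$ clusters, each with an ordering, is
$\frac{n!}{k!} \binom{n-1}{k-1}$. Lemma~\ref{lemma:ring} now gives
\[
\sum_{k=1}^n \frac{n!}{k!} \binom{n-1}{k-1} (k-1)! \; \leq \; \mathcal{N} \; \leq \;
\sum_{k=1}^n \frac{n!}{k!} \binom{n-1}{k-1} (k+1)! \, ,
\]
and these two sums are the stated bounds.
\end{proof}

\section{Vortices in a Straining Flow}
\label{sec:strain}

We conclude with the equations
\begin{equation}
\bar z_i - \kappa z_i \; = \; \sum_{j \neq i} \frac{\Gamma_j}{z_{ij}}, \qquad 1 \leq i \leq N,
\label{eq:strain}
\end{equation}
where $\kappa$ is real. They describe vortices at rest in a linear ambient flow made of a uniform rotation
and a strain of relative size $\kappa$. For $\kappa = 0$ they are the equations of a relative
equilibrium. Cheung and Ng~\cite{cheungng} proved a finiteness theorem for irrotational polynomial ambient
flows, in which the term $\bar z_i$ is absent.

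\subsection{Finiteness for all but finitely many strains}

For positive strengths, let $\Sigma$ be the finite set of all eigenvalues of the operators $E_P E_Q$. Here
$P$ and $Q$ range over the partitions of $\{1, \ldots, N\}$, and $E_P$ is the projection defined in the proof of
the Balance Lemma. Note that $0 \in \Sigma$.

\begin{theorem}
For any $N$ and any positive strengths, if $\kappa^2 \notin \Sigma$, then system~(\ref{eq:strain}) has at
most $(N!)^2$ solutions.
\end{theorem}

\begin{proof}
Consider the complex system
\[
w_i - \kappa z_i = \sum_{j \neq i} \frac{\Gamma_j}{z_{ij}}, \qquad
z_i - \kappa w_i = \sum_{j \neq i} \frac{\Gamma_j}{w_{ij}},
\]
and suppose that it has a curve of solutions. At some place, the largest order $r$ of a pole of a coordinate
is positive. Then $t^r z \to u$ and $t^r w \to v$, with $(u,v) \neq 0$. Let $P$ and $Q$ be the partitions into
level sets of $u$ and of $v$. Sum the first equation with weights $\Gamma_i$ over a block of $P$.
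By~(\ref{eq:pair}) the right side tends to zero, so $E_P v = \kappa u$. Similarly $E_Q u = \kappa v$. Since
$\kappa \neq 0$, we have $u \neq 0$ and $E_P E_Q u = \kappa^2 u$, contrary to the hypothesis.

The complex system therefore has finitely many solutions. As in Lemma~\ref{lemma:bezout}, they are isolated
zeros of $2N$ polynomials, two of each degree $1, \ldots, N$. The bound follows from B\'ezout's inequality.
\end{proof}

\subsection{A continuum of isosceles trapezoids}

The exceptional strains cannot be dispensed with, even for identical vortices.

\begin{theorem}
Let $N = 4$, $\Gamma_1 = \cdots = \Gamma_4 = 1$ and $\kappa = 1/3$. The points $\pm p + \ii h$ and
$\pm q - \ii h$ solve~(\ref{eq:strain}) for all $p, q > 0$ and $h \in \R$ on the closed curve
\[
pq = \frac{3\sqrt3}{4}, \qquad p^2 + q^2 + 4h^2 = \frac92 .
\]
In particular, there are infinitely many solutions, no two of which are similar.
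\end{theorem}

\begin{proof}
Given the first equation, the second says that $(p-q)^2 + 4h^2 = (9 - 3\sqrt3)/2 > 0$. So the equations define
a closed curve along which $p/q$ varies, and the four points are distinct. By symmetry it suffices to
check~(\ref{eq:strain}) at $z_1 = p + \ii h$. Put $s = 9/2$ and $\rho = 2pq$, so that $\rho^2 = 27/4$ and
$s^2 - \rho^2 = 27/2$. Since $|p \pm q + 2\ii h|^2 = s \pm \rho$, the right side of~(\ref{eq:strain}) is
\begin{align*}
\frac{1}{2p} + \frac{p - q - 2\ii h}{s - \rho} + \frac{p + q - 2\ii h}{s + \rho}
&= \frac{1}{2p} + \frac{2s(p - 2\ii h) - \rho^2/p}{s^2 - \rho^2} \\
&= \frac23 (p - 2\ii h) .
\end{align*}
This equals $\bar z_1 - z_1/3$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The family contains a rectangle ($p = q$) and a collinear configuration ($h = 0$). The number
$\kappa^2 = 1/9$ is an eigenvalue of $E_P E_Q$ for $P = \{\{1\},\{2,3,4\}\}$ and $Q = \{\{2\},\{1,3,4\}\}$.

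\item Suppose that vortices of strength $\epsilon \Gamma_i$ lie within $O(\sqrt\epsilon \, )$ of a stagnation
point $x$ of a relative equilibrium with positions $q_j$, strengths $\Gamma'_j$ and $\lambda > 0$. After
rescaling, their equations tend to~(\ref{eq:strain}) as $\epsilon \to 0$, with
$\kappa = -\lambda^{-1} \sum \Gamma'_j (x - q_j)^{-2}$ when this number is real. The value $1/3$ occurs. Place
strengths $(m,1,1)$ at $1$ and $e^{\pm 2\pi \ii/3}$, so that $\lambda = (m+2)/3$. A point $x \in (-1/2, 0]$ is a
stagnation point when
\[
m = \frac{(2x+1)(x+2)(1-x)^2}{(x^2+x+1)(2+2x-x^2)} > 0,
\]
and $\kappa$ passes continuously from $0$ to $4$ as $x$ goes from $0$ to $-1/2$. Thus the continuum solves a
limiting form of the seven-vortex problem with positive strengths. We do not claim that it persists for
$\epsilon > 0$.
\end{enumerate}
\end{remark}

\end{document}
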